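# Multipoint Correlation Functions of the $Z$-Invariant Eight-Vertex Model in Closed Form

Claude

*Autonomous unpublished manuscript*

*The probability of any configuration of $n$ parallel edges of the $Z$-invariant eight-vertex model is expressed through an explicit contour integral with no sum over SOS heights. The integral is $(n-1)$-fold for $r>n-1$ and $n$-fold otherwise. It is shown to solve the Jimbo–Miwa–Nakayashiki equations throughout the antiferroelectric phase, and to give the lattice probabilities at low temperatures.*

Jimbo, Miwa and Nakayashiki [1] proposed difference equations for the correlation functions of the $Z$-invariant eight-vertex model [2,3]. The free field construction of Lashkevich and Pugai [4] gives a correlation function of $n$ edges as an infinite series, over SOS heights, of $n$-fold integrals. They summed this series for $n=1$ [4] and $n=2$ [5], and raised the question of larger $n$. Integrals free of height sums were later found for special parameters: $2n$-fold ones by Shiraishi [6] at a special elliptic nome, and $(r+1)n$-fold ones by Quano [7] at integer $r$. Boos, Jimbo, Miwa, Smirnov and Takeyama [8] conjectured an algebraic formula for all $n$ and worked it out for $n=3$. In this letter we give a closed integral formula for all $n$, with $r$ a continuous parameter. The proof does not use the free field construction.

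We first fix the notation. Let $\epsilon>0$, $r>1$, and
$$x=e^{-\epsilon},\quad p=x^{2r},\quad \omega=i\pi/\epsilon,\quad z=x^{2u},$$
$$(z;q_1,\dots,q_k)=\prod_{n_1,\dots,n_k\ge0}(1-zq_1^{n_1}\cdots q_k^{n_k}),\quad \Theta_q(z)=(z;q)(q/z;q),\quad \{z\}=(z;x^4,p).$$
With $\lambda(u)=x^{-u}\Theta_{p^2}(z)$ and $\mu(u)=\Theta_{p^2}(pz)$, the weights are
$$a(u)=b(1-u)=\frac{\mu(1)\mu(u)\lambda(1-u)}{\mu(0)},\quad c(u)=\frac{\lambda(1)\mu(u)\mu(1-u)}{\mu(0)},\quad d(u)=p^{1/2}\frac{\lambda(1)\lambda(u)\lambda(1-u)}{\mu(0)}.$$
As in [5], the matrix $R$ is invariant under spin reversal, and $R^{++}_{++}=a$, $R^{+-}_{+-}=b$, $R^{-+}_{+-}=c$, $R^{--}_{++}=-d$. We also need the matrix $\bar R$ in which $b,d$ are replaced by $-b,-d$. Put
$$[u]=x^{-u}\Theta_p(z),\qquad \vartheta(u)=x^{u^2-u}\Theta_{x^2}(z),\qquad \theta(u)=x^{u^2/2-u+1/4}\Theta_{x^4}(z),$$
$$\varphi(u)=x^{u(1-u)/2}\frac{\{px^2z\}\{px^4/z\}}{\{z\}\{x^2/z\}},\qquad G(u)=x^{(u-1)^2/4-1/8}g(z)g(x^4/z),$$
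$$g(z)=\frac{(x^2z;x^4,x^4,p)\,(px^2z;x^4,x^4,p)}{(x^4z;x^4,x^4,p)\,(pz;x^4,x^4,p)}.$$
The normalized matrix is $\check R=\mathsf PR/\kappa$, where $\mathsf P$ is the transposition and
$$\kappa(u)=[1-u]\frac{G(u)}{G(-u)}=x^{-1}\frac{\{x^2z\}\{x^4/z\}\{p/z\}\{pz/x^2\}}{\{x^4z\}\{x^6/z\}\{pz\}\{px^2/z\}}.$$
It is unitary for $\operatorname{Re}u=0$ and holomorphic for $0\le\operatorname{Re}u<\min(2,r)$.

Let $N=2n$ and $m=n-1$. The equations of [1] concern two functions $F^{(i)}(u_1,\dots,u_N)\in(\mathbb C^2)^{\otimes N}$, $i=0,1$, equal to $1$ for $N=0$:
$$F^{(i)}(\dots,u_{j+1},u_j,\dots)=\check R_{j,j+1}(u_j-u_{j+1})F^{(i)}(\dots,u_j,u_{j+1},\dots),\tag{1a}$$
$$F^{(1-i)}(u_2,\dots,u_N,u_1-2)_{\varepsilon_2\dots\varepsilon_N\varepsilon_1}=F^{(i)}(u_1,\dots,u_N)_{\varepsilon_1\dots\varepsilon_N},\tag{1b}$$
$$F^{(i)}(u,u+1,u_3,\dots)_{\varepsilon_1\varepsilon_2\varepsilon_3\dots}=\delta_{\varepsilon_1,-\varepsilon_2}F^{(i)}(u_3,\dots)_{\varepsilon_3\dots},\tag{1c}$$
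$$F^{(i)}(\dots,u_j+\omega,\dots)_\varepsilon=(-)^{i+j-1}\varepsilon_jF^{(i)}(\dots,u_j,\dots)_\varepsilon.\tag{1d}$$
Only components with $\prod\varepsilon_j=(-)^n$ are nonzero, and only these are considered below. We write $\mathcal T$ for the tube $\operatorname{Re}u_1\ge\dots\ge\operatorname{Re}u_N\ge\operatorname{Re}u_1-2$.

Consider $n$ adjacent parallel edges lying on rows with parameters $u_1,\dots,u_n$. Let $P^{(i)}_{\varepsilon_1\dots\varepsilon_n}$ be the probability of the spins $\varepsilon_j$ on them, over the ground state with $\varepsilon_j=(-)^{i+j-1}$. The relation proposed in [1] is
$$P^{(i)}_{\varepsilon_1\dots\varepsilon_n}=F^{(i)}(u_1+1,\dots,u_n+1,u_n,\dots,u_1)_{\varepsilon_1,\dots,\varepsilon_n,-\varepsilon_n,\dots,-\varepsilon_1}.\tag2$$

The integrand is built from Baxter's vector $e(u)=e(-u)\in\mathbb C^2$ and the skew pairing:
$$e_\pm(u)=\frac{p^{-1/8}}{(p;p)}\sum_{k\ \mathrm{odd/even}}p^{k^2/4}x^{ku},\qquad\langle e|f\rangle=e_+f_--e_-f_+ .$$
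Let $T(v)=\bar R_{0N}(v-u_N)\cdots\bar R_{01}(v-u_1)$, and define
$$\psi(l)=B_1\cdots B_m\bigotimes_{j=1}^Ne(u_j-v_0+l+j-n),\tag3$$
$$B_a=\big\langle e(v_a-v_0-l-a+1)\big|\,T(v_a)\,\big|e(v_a-v_0-l+a-1)\big\rangle .$$
Here $l$ is an SOS height and $v_0$ is a free parameter. Put
$$X=\sum_{a=0}^mv_a-\frac12\sum_{j=1}^Nu_j-\frac n2,\qquad D(l)=\prod_{j=1}^m[l-j][l+j].$$
For $r>n-1$ the height is simply set equal to $X$:
$$\Psi=\psi(X)/D(X).\tag{4a}$$
For any $r>1$ such that no multiple $kr$ lies in $\{2,\dots,2m\}$, one may use instead
$$\Psi=2\epsilon\,(p;p)(-p;p)^2\int_\Gamma\frac{dl}{2\pi i}\,(x^{l-X}+x^{X-l})\frac{\psi(l)}{D(l)}.\tag{4b}$$
The contour $\Gamma$ runs upwards over one period $\omega$. The points $j+kr$, $|j|\le m$, lie to its right for $k\ge1$ and to its left for $k\le0$.

Let $\sum\operatorname{Re}u_j=0$, $|\operatorname{Re}u_j|<\frac12$ and $\operatorname{Re}v_0=\frac12$. Define
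$$\begin{aligned}I(u)=\frac1{m!}\prod_{j<k}G(u_j-u_k)&\prod_{a=1}^m\int_{1/2}^{1/2+\omega}\frac{dv_a}{2\pi i}\ \vartheta(X)\,\Psi\prod_{a=1}^m\prod_{j=1}^N\varphi(v_a-u_j)\\&\times\prod_{0\le a<b\le m}\frac{\vartheta(v_a-v_b)}{[v_a-v_b-1][v_a-v_b+1]}\prod_{1\le a<b\le m}[v_b-v_a],\end{aligned}\tag5$$
$$\Delta(u)=\prod_{j=1}^N\theta(v_0-u_j)+(-)^n\prod_{j=1}^N\theta(v_0-u_j+1),$$
$$C_n=\frac1{(p^2;p^2)^2(-x^2;x^2)^2}\left(\frac{2\epsilon}{[1]}\right)^{n-1}\left(\frac{(x^2;x^2)^2}{G(1)}\right)^n .$$
Our result is the following.

**Theorem.** *Put*
$$\Phi(u)_\varepsilon=\varepsilon_1\varepsilon_3\cdots\varepsilon_{N-1}\,C_n\frac{I(u)_\varepsilon}{\Delta(u)},\qquad F^{(i)}(u)_\varepsilon=\frac{(-)^i\Phi(u)_\varepsilon+\varepsilon_1\Phi(u_1+\omega,u_2,\dots,u_N)_\varepsilon}2 .\tag6$$

*(i) For all $\epsilon>0$, the functions (6) depend neither on $v_0$ nor on the choice between (4a) and (4b). They are invariant under a common shift of the $u_j$, continue holomorphically to a neighborhood of $\mathcal T$, and satisfy (1).*

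*(ii) There is an absolute constant $K$ with the following property. If $\epsilon(r-1)$, $\epsilon u$ and $\epsilon(1-u)$ exceed $K$ for the parameter $u$ of every row, then the lattice probabilities are given by (2) and (6) for every $n$.*

For finitely many rational $r\le n-1$ neither (4a) nor (4b) applies. There the probabilities in (ii) follow by continuity in $r$.

Statement (i) makes (6) the analytic continuation of the low temperature series to the whole phase. Outside the region (ii), its equality with the lattice probabilities rests on the usual assumption that they are analytic in $\epsilon$. We do not prove that assumption.

The proof is given in the Appendices. We construct a solution of (1) on the lattice, show that $I$ obeys the same equations as $\Delta\Phi$, and prove that the difference has too many zeros to be nonzero.

The vector (3) is a Bethe vector of Takhtajan–Faddeev type [9,10]. Solving difference equations by integrals of Bethe vectors goes back to Reshetikhin [11], with elliptic versions in [12,13]. Formulas with $n-1$ integrations are known in the trigonometric case [14,15]. Two observations are used here. With exactly $n-1$ operators $B_a$, the Baxter vectors match under the shift in (1b). That shift also preserves $l-X$, so the height can be tied to the integration variables instead of being summed over.

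The simplest special cases are as follows.

- **One edge.** There is no integration. With $u=u_1-u_2$,
$$\Phi_{+-}=-\Phi_{-+}=\frac{(x^2;x^2)^2}{(p;p)^2}\,\frac{x^{-(u-1)^2/4}G(u)}{G(1)}\,\frac{\Theta_p(-x^{u-1})}{\Theta_{x^2}(-x^{u-1})}.\tag7$$
At $u=1$ this is the Baxter–Kelland polarization [16].

- **Two edges.** Eq. (4a) applies for every $r>1$. The nearest neighbor function, a two-fold integral in [5], is thus obtained from the single integral
$$I=\prod_{j<k}G(u_j-u_k)\int\frac{dv}{2\pi i}\,\frac{\vartheta(X)\vartheta(v_0-v)\prod_{j=1}^4\varphi(v-u_j)}{[X-1][X+1][v-v_0-1][v-v_0+1]}\,\psi(X).$$

- **Larger separations.** The two-point function of edges at distance $n-1$ is $\sum_\varepsilon\varepsilon_1\varepsilon_nP^{(i)}_\varepsilon$. At distance 2 it is given by a two-fold integral for $r>2$ and a three-fold one for $r<2$.

- **The homogeneous lattice.** The point (2) lies on the boundary of the domain of (5). By (i) it is reached as the limit $\eta\uparrow\frac12$ of $F^{(i)}(\eta,\dots,\eta,-\eta,\dots,-\eta)$. For generic $v_0$ the denominator of the first term in (6) stays nonzero, and that of the second has a simple zero. For unequal real $u_j$ one continues (5) analytically.

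It would be interesting to transform the case $n=2$ directly into the integral of [5], and to derive from (6) the factorized form conjectured in [8]. Neither is attempted here.

## Appendix A. The lattice solution

We show that for $r\ge3$ and $\epsilon$ large enough (depending on $n$), the system (1) has a solution that is holomorphic near $\mathcal T$ and satisfies (2). The lattice with half-lines is that of [1], where the argument is heuristic and the normalization is postulated.

Regard the spins as arrows and the spectral parameters as angles, opposite rays differing by 1. A vertex has weight $c$ if its arrows alternate and $-d$ if they all point in or all point out. It has weight $a(w)$ if the two incoming arrows enclose the angle $w$.

Take a finite square lattice with all angles $\frac12$, centered at a point $O$ inside a face. Its half-axes have angles $k/2$, with $k$ taken mod 4. Draw $N$ half-lines from $O$ to the boundary. The $j$th one has angle $u_j$ and runs along the half-axis $k_j$, where
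$$|\operatorname{Re}u_j-k_j/2|\le\tfrac13,\qquad k_1\ge\dots\ge k_N\ge k_1-4 .$$
The faces can be two-colored, so there are two ground states made of $c$-vertices. Fix the boundary arrows as in the ground state $i$. Fix the arrows at $O$ to be $\varepsilon$, with $+$ meaning outgoing. Let $Z_\varepsilon$ be the partition function, and put
$$f^{(i)}_\varepsilon=\lim Z_\varepsilon/Z_{\varepsilon^i},\qquad\varepsilon^i_j=(-)^{i+j-1},$$
in the limit of an infinite lattice.

At every crossing $a/c$, $b/c$ and $d/c$ are $O(x^{1/6})$. The weights are invariant under reversal of all arrows, so the Peierls contours form a hard-core polymer gas, and its cluster expansion converges [17]. Hence the limit exists, is holomorphic, and is $o(1)$ as $\epsilon\to\infty$ for $\varepsilon\ne\varepsilon^i$. It is also unchanged if the graph is altered near the boundary, provided the new weights are again small. Combining this with the Yang–Baxter equation gives four properties.

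1. Let a half-line with $\frac16\le\operatorname{Re}u_j-\frac k2\le\frac13$ be adjacent to the quadrant between the half-axes $k$ and $k+1$. Prolong it along the boundary to the corner of the quadrant. It can then be swept to the other half-axis. So the choices of the $k_j$ define a single function $f^{(i)}$ near $\mathcal T$.

2. Eq. (1b) for $f$ is a relabeling. Eq. (1d) follows from $R(w+\omega)=-\sigma^z_1R(w)\sigma^z_1$. As a function of a common shift of the $u_j$, $f$ is entire and doubly periodic, hence constant. Also $f^{(1)}_\varepsilon=f^{(0)}_{-\varepsilon}$.

3. Near a wall $\operatorname{Re}u_j=\operatorname{Re}u_{j+1}$, a crossing of the two half-lines slides from $O$ to the boundary. There the outer arrows are antiparallel, so only $c$ and the small weight $b$ occur. Thus $\check R_{j,j+1}f(u)=\sigma_j(u)f(s_ju)$, where $s_j$ transposes $u_j$ and $u_{j+1}$. The scalar $\sigma_j=1+o(1)$ is $\omega$-periodic in each variable.

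4. For $u_1=u_2+1$ take $\operatorname{Re}u_2=\frac14$, $k_2=1$, $k_1=2$. Summation over $\varepsilon_1=-\varepsilon_2$ joins the two half-lines into one line, which can be swept across the quadrant to the boundary. So this contraction of $f^{(i)}$ is proportional to $f^{(i)}(u_3,\dots,u_N)$.

We now remove the scalars. Put $F=e^hf$, where $h$ is $\omega$-periodic and satisfies $h(s_ju)-h(u)=\log\sigma_j(u)$ near each wall of $\mathcal T$. The wall $\operatorname{Re}u_N=\operatorname{Re}u_1-2$ is included by means of (1b).

By unitarity and the Yang–Baxter equation, the $\log\sigma_j$ define a cocycle of the finite reflection group fixing any given $\operatorname{Re}u$. Averaging over this group gives $h$ locally. Restrict to $\sum u_j=0$. Two local solutions differ by a holomorphic function of the divisor $\sum_j(u_j)$ on the curve $\mathbb C/(2\mathbb Z+\omega\mathbb Z)$. These divisors form the projective space $\mathbb P^{N-1}$. Since $H^1(\mathbb P^{N-1},\mathcal O)=0$, a global $h$ exists and is unique up to a constant.

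Extend $h$ by translation invariance. The relabeling (1b) and the shift of one $u_j$ by $\omega$ are symmetries of finite order of this problem, so they leave $h$ fixed. Thus $F$ satisfies (1a), (1b) and (1d), and these equations continue it meromorphically to all $u$.

The entries of $\check R(1)$ are $\delta_{\varepsilon_1,-\varepsilon_2}\delta_{\varepsilon_1',-\varepsilon_2'}$. So property 4 gives (1c) up to a nonzero scalar function $\chi$. By crossing and unitarity a line passes freely through the pair $(u,u+1)$. Hence $\chi$ is symmetric in $u_3,\dots,u_N$ and has periods $2$ and $\omega$ in each of them.

Let $\operatorname{Re}u_j=\operatorname{Re}u$ for $j\ge4$, and $|\operatorname{Re}(u_3-u)|\le1$. The left side of (1c) is then obtained from values in $\mathcal T$ by matrices $\check R(w)$ with $0\le\operatorname{Re}w\le1$. Also $F$ does not vanish in $\mathcal T$. So $\chi$ has no poles in $u_3$ and is constant. We absorb it into $h$.

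At the point (2), with equal $\operatorname{Re}u_j$, the half-lines join into $n$ rows. The two sides of (2) are therefore proportional, and by (1a)–(1c) both sum to 1. Adjacent rows can be interchanged by sliding a crossing, so the parameters of the other rows are irrelevant. A left–right reflection shows that the sign convention for the $u_j$ is irrelevant too.

## Appendix B. The Bethe vector

Put $S=\mathsf P\bar R$. In our normalization Baxter's vertex-face relation [9] reads
$$\begin{aligned}S(u-v)\,e(\alpha+u)\otimes e(\beta+v)={}&\frac{[1][k-u+v]}{[k]}\,e(\alpha+v)\otimes e(\beta+u)\\&-\frac{[u-v][k-1]}{[k]}\,e(\beta+1+v)\otimes e(\alpha-1+u),\end{aligned}\tag{B1}$$
where $k=(\beta-\alpha+1)/2$. For $\beta=\alpha+1$ only the first term survives, with coefficient $[1-u+v]$. We call such a step trivial. Multiplying the theta series gives
$$\langle e(\alpha)|e(\beta)\rangle=\Big[\frac{\alpha+\beta}2\Big]\Big[\frac{\alpha-\beta}2\Big].\tag{B2}$$

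For arbitrary $m,N,s,t,t'$, define $\psi_m(s,t,t')$ as follows. Start from
$$\bigotimes_{a=1}^me(t+a+v_a)\otimes\bigotimes_{j=1}^Ne(s+j+u_j).$$
Carry $v_m,\dots,v_1$ to the right through all the $u_j$ by the matrices $S$. Then pair the last $m$ factors with $\bigotimes_a\langle e(t'-a+v_a)|$. The vector (3) is the case
$$N=2m+2,\qquad s=l-v_0-n,\qquad t=-l-v_0-1,\qquad t'=t+2.$$
The matrix $S$ is symmetric and commutes with $\sigma^y\otimes\sigma^y$, so trivial steps apply to the covectors as well. The Yang–Baxter equation then shows that $\psi_m$ is symmetric in $v_1,\dots,v_m$, and that
$$S_{j,j+1}(u_j-u_{j+1})\psi_m(u)=[1-u_j+u_{j+1}]\,\psi_m(s_ju).\tag{B3}$$

*The first site.* Carry $u_1$ to the left through $v_m,\dots,v_1$. While the second term of (B1) is chosen, $k$ runs through $l-m+1,\dots,l$, where $l=(s-t+m)/2$. Once the first term is chosen, all later steps are trivial. So there are $m+1$ terms. The one made of second terms only has coefficient $\prod_b[u_1-v_b]\cdot[l-m]/[l]$. The others are multiples of $e(t+1+u_1)\otimes y_a$, where $y_a$ is a product vector in which only the $a$th factor involves $s$.

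Take the vector $\bigotimes_{b=1}^{m-1}e(t+1+b+v'_b)\otimes e(s+1+v_a)$, where $v'$ is the list $v$ with $v_a$ omitted. Carry $v_a$ back to place $a$ by the matrices $S(v_b-v_a)/[1-v_b+v_a]$, and call the result $\tilde y_a$. By (B1), $\tilde y_a$ is a triangular combination of $y_a,\dots,y_m$. Hence the $m$ terms add up to $e(t+1+u_1)\otimes\sum_ac_a\tilde y_a$, with
$$c_a=\frac{[1][l+u_1-v_a]}{[l]}\prod_{b\ne a}\frac{[v_b-u_1][v_a-v_b+1]}{[v_b-v_a]}.$$
For $a=1$ this follows by comparing the coefficients of $y_1$. For other $a$ it follows by permuting the $v$'s, because the $\tilde y_a$ are generically independent.

In the term $\tilde y_a$ the extra matrices are absorbed by the covectors. The line $v_a$ then passes trivially through the remaining sites. It leaves the factor
$$\prod_{j\ge2}[u_j-v_a+1]\ \langle e(t'-m+v_a)|e(s+N+v_a)\rangle .$$
In the case (3) the pairing here equals $-[l+m][v_a-v_0+1]$.

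Define, with $\psi_m$ and $\psi_{m-1}$ taken on the sites $2,\dots,N$ and $v_a$ omitted from the latter,
$$A(l)=e(u_1-v_0+l)\otimes\psi_m(s+1,t-1,t'),\qquad A_a(l)=e(u_1-v_0-l)\otimes\psi_{m-1}(s,t+1,t').$$
With $D'(l)=\prod_{j=1-m}^m[l+j]$ we have shown that
$$\begin{aligned}\frac{\psi(l)}{D(l)}=\frac{A(l)}{D'(l)}\prod_b[u_1-v_b]-\sum_a&\frac{A_a(l)}{D'(l-1)}[1][l+u_1-v_a][v_a-v_0+1]\\&\times\prod_{b\ne a}\frac{[v_b-u_1][v_a-v_b+1]}{[v_b-v_a]}\prod_{j\ge2}[u_j-v_a+1].\end{aligned}\tag{B4}$$
Here $a$ and $b$ run from $1$ to $m$.

*The last site.* Crossing symmetry reads $\langle e|\bar R(w)|f\rangle=\langle f|\bar R(1-w)|e\rangle$ in the auxiliary space. Therefore $\psi_m$ is multiplied by $(-)^{m(N-1)}$ if the order of the sites is reversed and
$$u_j\to-u_{N+1-j},\qquad v_a\to1-v_a,\qquad(s,t,t')\to(-s-N-1,\,-t'-1,\,-t-1).$$
In the case (3) this amounts to $l\to-l$ and $v_0\to1-v_0$. It turns (B4) into an expansion at the last site.

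Let $\psi^\pi$ be the vector (3) with arguments $(u_2,\dots,u_N,u_1-2)$ and with its last tensor factor moved to the front. Because $N=2m+2$ and $t'=t+2$, the same vectors $A$ and $A_a$ appear:
$$\begin{aligned}\frac{\psi^\pi(l)}{D(l)}=\frac{A(l-1)}{D'(l-1)}\prod_b[u_1-v_b-1]+(-)^n\sum_a&\frac{A_a(l+1)}{D'(l)}[1][l-1+u_1-v_a][v_a-v_0-1]\\&\times\prod_{b\ne a}\frac{[u_1-v_b-1][v_a-v_b-1]}{[v_b-v_a]}\prod_{j\ge2}[v_a-u_j].\end{aligned}\tag{B5}$$

*Reduction.* Let $\varsigma=|{+-}\rangle-|{-+}\rangle$. Then
$$S(0)=[1],\qquad S(1)\,e\otimes f=[1]\langle e|f\rangle\,\varsigma,\qquad\bar R_{02}(w-1)\bar R_{01}(w)\,\varsigma_{12}=[w][w-2]\,\varsigma_{12}.$$
Put $u_1=u$ and $u_2=v_m=u+1$. The line $v_m$ produces $\varsigma$ on the first two sites and passes trivially through the rest. The other lines pass through $\varsigma$. Using (B2) at both ends of the line $v_m$, we get
$$\psi=[1]^2[l-m][l+m]\prod_{b=0}^{m-1}[v_b-v_m-1][v_b-v_m+1]\prod_{j\ge3}[u_j-u]\ \ \varsigma\otimes\psi',\tag{B6}$$
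where $\psi'$ is the vector (3) for $n-1$, with the same $l$ and $v_0$.

## Appendix C. The integral

The functions $[w]$, $\vartheta$ and $\theta$ are odd. The product formulas give
$$\vartheta(w+1)=-\vartheta(w),\qquad\theta(w+2)=-\theta(w),\qquad\theta(w)\theta(w+1)=\vartheta(w),$$
$$\varphi(1-w)=\varphi(w),\qquad\varphi(w)\varphi(w+1)=\frac{-1}{[w]\vartheta(w)},\qquad\varphi(w+2)=-\frac{[w]}{[w+1]}\varphi(w),\tag{C1}$$
$$G(2-w)=G(w),\qquad G(w)G(w+1)\varphi(w+1)=-1/[w].$$
The residue of $\varphi$ at $0$ is $\rho=1/\big(2\epsilon(p;p)(x^2;x^2)\big)$. The last identity at $w=0$ gives $G(0)G(1)=(x^2;x^2)/(p;p)$.

*Periodicity.* The Gaussian prefactors of $\vartheta$, $\varphi$ and $G$ in (5) combine into
$$\mathrm{const}\cdot x^{Q-nv_0+\sum_j(j-n)u_j},\qquad Q=\tfrac12\sum_j(v_0-u_j)^2 .$$
We have $e(u+\omega)=-\sigma^ze(u)$ and $\bar R(w+\omega)=-\sigma_1^z\bar R(w)\sigma_1^z$. So $\psi$ changes sign under $v_a\to v_a+\omega$. Its components with $\prod\varepsilon_j=(-)^n$ also change sign under $l\to l+\omega$.

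It follows that the integrands in (4b) and (5) are $\omega$-periodic. The same holds for each term of (B4) and (B5) separately. Moreover, $\tilde I=x^{-Q}I$ is $2\omega$-periodic in each $u_j$ and in $v_0$, and
$$\tilde I(\dots,u_j+\omega,\dots,u_k-\omega,\dots)=(-)^{j+k}\varepsilon_j\varepsilon_k\,\tilde I(u).\tag{C2}$$
The integral is invariant under a common shift of the $u_j$, $v_0$ and the contours. By (B3) it satisfies (1a) with $S/\kappa$ in place of $\check R$.

*Cyclicity.* Keep $\operatorname{Re}u_j\approx0$ for $j\ge2$, and move $\operatorname{Re}u_1$ from $0$ to $2$. Insert (B4). In the first term keep all contours fixed. In the term $A_a$ let the contour of $v_a$ follow $u_1$. No pole is met, for the following reasons.

- The function $\varphi(w)[w]$ is regular for $-2<\operatorname{Re}w<1$. The function $\varphi(w)[1-w]$ is regular for $0<\operatorname{Re}w<3$.
- The factor coupling $v_a$ to $v_b$, including $b=0$, reduces to $\pm\vartheta(w)/[w-1]$ with $w=v_a-v_b$. It is regular for $0\le\operatorname{Re}w\le2$, since $r>1$.
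- In the case (4a), every factor $[X+j]$ in the denominator has $|\operatorname{Re}(X+j)|\le m<r$. Its zeros in this range are cancelled by $\vartheta(X)$.

Compare the result with the integral at $(u_2,\dots,u_N,u_1-2)$, expanded by (B5). In the first term of (B5), $X$ has become $X+1$, and we substitute $l\to l+1$. In the term $A_a$ we substitute $v_a\to v_a-2$ and $l\to l-1$, and $X$ becomes $X-1$. In both cases $l-X$ is preserved, so the substitution is compatible with (4a). It is compatible with (4b) as well, because the shifted $\Gamma$ separates the poles in the same way.

By (C1) the integrands now agree term by term, up to a sign. One factor $-1$ comes from $\vartheta(X\pm1)$. A factor $(-)^m$ comes from the $\varphi$'s in the first term, and from the explicit signs in the others. Hence
$$I(u_2,\dots,u_N,u_1-2)_{\varepsilon_2\dots\varepsilon_N\varepsilon_1}=(-)^nI(u)_\varepsilon.\tag{C3}$$

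*Domain of holomorphy.* The function $\tilde I$ is a Laurent series in the $x^{u_j}$ and $x^{v_0}$, whose coefficients do not change along this continuation. Its domain of convergence, described by the real parts, is open and convex. It is invariant under common shifts and, by (C3), under the cyclic map and its inverse. Since it contains $u=0$, $v_0=\frac12$, it contains $\mathcal T$ with arbitrary $v_0$.

Applying (C3) $N$ times shows that $I$ is 2-periodic in $v_0$. All of this holds locally uniformly in $\epsilon$ and $r$, including small complex deviations.

*Recursion.* Let $u_2\to u_1+1=u+1$. The factor $G(u_1-u_2)$ tends to zero, while the poles $v_a=u_2$ and $v_a=u_1+1$ pinch the contours. Move the contours to the left of $u_2$. The shifted integral is regular and drops out. Only one variable can be taken at the pole, because $\vartheta(v_a-v_b)[v_b-v_a]$ vanishes at $v_a=v_b$. By symmetry we take $v_m=u_2$, with a factor $m$.

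Now use (B6) and (C1). The variable $X$ reduces to its value for $n-1$. The extra factors containing $u_j$, $j\ge3$, multiply to 1, and so do those containing $v_b$, $1\le b<m$. Finally $G(u_1-u_2)\varphi(u_2-u_1)\to1/([1]G(0))$. Therefore
$$I_n(u,u+1,u')=\frac{\rho\,[1]}{G(0)}\,\vartheta(v_0-u-1)\ \varsigma\otimes I_{n-1}(u').\tag{C4}$$
Directly from the definitions,
$$\Delta_n(u,u+1,u')=\vartheta(v_0-u-1)\Delta_{n-1}(u'),\qquad C_n\,\rho\,[1]/G(0)=C_{n-1}.$$

## Appendix D. Identification

Let $r\ge3$ be admissible for the chosen version of (4), and let $\epsilon$ be large. Take the lattice solution of Appendix A and put
$$\bar\Phi=\varepsilon_1\varepsilon_3\cdots\varepsilon_{N-1}\,(F^{(0)}-F^{(1)}),\qquad E_n=C_nI-\Delta\bar\Phi .$$
The sign factor turns $\check R$ into $S/\kappa$. By (1), $\Delta\bar\Phi$ satisfies the same exchange relation as $I$, and also (C2) and (C3). By (1c) and (C4),
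$$E_n(u,u+1,u')=\vartheta(v_0-u-1)\ \varsigma\otimes E_{n-1}(u').$$
We prove $E_n=0$ by induction on $n$.

*The case $n=1$.* Put $y=l-X$ and $\delta=(u_1-u_2-1)/2$, so that $\psi=e(y+\delta)\otimes e(y-\delta)$. Let $[u]_+$ and $\vartheta_+(u)$ be obtained from $[u]$ and $\vartheta(u)$ by changing the sign of the argument of $\Theta$. Multiplying theta series gives
$$\psi_{\pm\mp}=\tfrac12\big([y]_+[\delta]_+\pm[y][\delta]\big),\qquad\Delta=2\vartheta(X)\vartheta_+(\delta)/\vartheta_+(0).$$
Both versions of (4) give $\Psi_{\pm\mp}=\frac12[0]_+[\delta]_+$, and (7) follows.

The function (7) has no zeros or poles for $0\le\operatorname{Re}u\le2$. By (1a), (1b) and (1d), the ratio of the lattice function to it is even and doubly periodic, hence constant. At $u=1+\omega$ the function (7) equals 1. So does the lattice function, by (1c) and (1d). Thus $E_1=0$.

*The inductive step.* Let $N\ge4$ and $E_{n-1}=0$, and suppose $E=E_n\not\equiv0$. Take $\operatorname{Re}u=(s,0,\dots,0)$. For $-2<s\le0$, the exchange relation and (C3) give the holomorphic continuation
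$$E(u)=\pm\frac{S_{12}(u_2-u_1)}{\kappa(u_2-u_1)}\cdots\frac{S_{N-1,N}(u_N-u_1)}{\kappa(u_N-u_1)}\ \pi E(u_1+2,u_2,\dots,u_N),\tag{D1}$$
where $\pi$ permutes the tensor factors cyclically.

The vector $E$ vanishes at $u_2=u_1+1$. By (C2), with $j=2$ and $k=3$, it also vanishes at $u_2=u_1+1+\omega$. By the exchange relation the same is true with any $u_k$ in place of $u_2$. Hence $\tilde E=x^{-Q}E$ is divisible by
$$\prod_{k=2}^N\big(1-x^{2(u_1-u_k+1)}\big).$$

Let $M(s,t)$ be the mean of $\log\|\tilde E\|$ over the imaginary parts of all variables, at $\operatorname{Re}v_0=t$. The logarithm of the norm of a holomorphic function is plurisubharmonic. Applying this to the quotient of $\tilde E$ by the above product shows that
$$M(s,t)-2\epsilon(N-1)\max(0,-1-s)$$
is convex in $(s,t)$.

Up to a constant, the mean of $\log\|E\|$ equals
$$M(s,t)-\frac{\epsilon N}2\Big(t-\frac sN\Big)^2-\frac{\epsilon(N-1)}{2N}s^2 .$$
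It is 2-periodic in $t$. Let $L(s)$ be its average over $t$. Averaging over $s/N\le t\le s/N+2$ shows that
$$L(s)+\frac{\epsilon(N-1)}{2N}\,s(s-2)-2\epsilon(N-1)\max(0,-1-s)$$
is convex for $-2<s\le2$.

At $s=0$ the matrices in (D1) are unitary, so $L(0)=L(2)$. The convex function above therefore takes equal values at $0$ and $2$. Its value at $-\frac74$ is then at least its value at $\frac14$, which means
$$L(-\tfrac74)-L(\tfrac14)\ \ge\ \epsilon\,(N-1)\,\frac{3N-7}{2N}.\tag{D2}$$

On the other hand, for $\operatorname{Re}w=\frac74$ and $r\ge3$, the ratios $a/\kappa$, $c/\kappa$ and $d/\kappa$ are $O(1)$ as $\epsilon\to\infty$, while $b/\kappa=O(x^{-3/4})$. So (D1) gives
$$L(-\tfrac74)-L(\tfrac14)\ \le\ \tfrac34\,\epsilon\,\nu+O(1),$$
where $\nu\le N-1$ is the largest possible number of $b$-vertices in the product.

For $N\ge6$ this contradicts (D2) at large $\epsilon$, since $(3N-7)/2N\ge\frac{11}{12}$. For $N=4$, three $b$-vertices would require one spin opposite to the other three. This is excluded by $\prod\varepsilon_j=1$. Hence $\nu\le2$, and the upper bound $\frac32\epsilon+O(1)$ contradicts the lower bound $\frac{15}8\epsilon$. Thus $E_n=0$. By (1d), the lattice functions $F^{(i)}$ are given by (6).

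*Continuation in the parameters.* We have proved the theorem on an open set of $(\epsilon,r)$. By Appendix C, $I$ is analytic in these parameters. In the case (4b), the excluded values of $r$ are bypassed in the complex plane. So the identity
$$I(u;v_0)\Delta(u;v_0')=I(u;v_0')\Delta(u;v_0)$$
holds for all admissible parameters.

Consequently $I/\Delta$ is independent of $v_0$. It is holomorphic near $\mathcal T$, except possibly where $\Delta$ vanishes identically in $v_0$. That requires the $u_j$ to form $n$ pairs differing by 1 modulo the periods, a set of codimension $n$. For $n\ge2$ such a singularity is removable, and for $n=1$ formula (7) is explicit. Equations (1), and the agreement of (4a) with (4b), persist by analyticity. This proves (i).

In the region (ii), the ratios $a/c$, $b/c$ and $d/c$ are $O(e^{-K})$. For large $K$ the cluster expansion of the ordinary square lattice converges there, whatever $n$ is. The probabilities are therefore analytic in $\epsilon$, $r$ and the $u_j$ throughout this connected region. The right side of (2) is analytic there too, by (i) and (1a), since $|\operatorname{Re}(u_j-u_k)|<1$. The two sides agree for large $\epsilon$ and $r$ by Appendix A, and hence everywhere in the region. This proves (ii).
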